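\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\title{\textbf{Universal dynamics of the Keller--Segel PDE with logistic damping and a logarithmic time horizon for its particle approximations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
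Logistic damping can suppress blow-up in the Keller--Segel PDE, and simulations have long suggested that the resulting bounded solutions can be chaotic. We prove that they can display any robust finite-dimensional dynamics. Fix any positive damping coefficient smaller than the chemotactic sensitivity. Given a vector field on a closed manifold, we find a growth rate and a smooth domain, in dimension $2$ or $3$, for which the PDE has an exponentially attracting invariant manifold carrying an arbitrarily small $C^1$ perturbation of that field. The coefficients are constant and, in the plane, the domain is almost a square. Both the parabolic-elliptic and the fully parabolic systems are covered. In particular, they have stable periodic orbits and chaotic attractors of arbitrarily large dimension.
We then turn to particle approximations. For generic data in a non-empty open set, no system started from a random sample of size of order $N$ can follow the PDE beyond a time of order $\log N$.
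\end{abstract}

\noindent\textbf{MSC2020 subject classification:} 35K57, 37L10, 37D20, 92C17, 60K35.

\tableofcontents

\section{Introduction}

The Keller--Segel model with logistic damping describes cells that diffuse, climb the gradient of a signal which they secrete, divide, and die from overcrowding. On a smooth bounded domain $\Omega\subset\R^d$, it takes the form
\begin{equation}\label{eq:KS}
\left\{
\begin{array}{rcll}
\pa_t u &=& \Delta u-\chi\nabla\cdot(u\nabla c)+\nu u-\mu u^2 &\text{in }\Omega,\\[0.2em]
\tau\,\pa_t c &=& \Delta c-c+u &\text{in }\Omega,\\[0.2em]
\pa_n u &=& \pa_n c\ =\ 0 &\text{on }\pa\Omega,
\end{array}
\right.
\end{equation}
with constants $\chi,\mu,\nu>0$ and $\tau\ge0$. Without births and deaths, solutions may blow up, but a free energy forces the bounded ones to converge to equilibria, see \cite{FLP} and, for a parabolic-elliptic variant, \cite{ChoiSeo}.

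\medskip

The effect of the logistic term on blow-up has been studied in detail. For $\tau=0$, Tello and Winkler~\cite{TW} proved that solutions are global and bounded if $\mu>\frac{d-2}{d}\chi$, and that they converge to the constant $\nu/\mu$ if $\mu>2\chi$. For $\tau>0$, boundedness holds for every $\mu>0$ in dimension $2$ \cite{OTYM}, and for large $\mu$ in convex domains of higher dimension \cite{Winkler}. Liu, Wang and Zhou~\cite{LWZ} showed that the threshold $\chi/3$ is sharp for the whole-space equation in dimension $3$, where $-\Delta c=u$. The starting point of the present work is the paper of Cavallazzi, Richard and Toma\v{s}evi\'c~\cite{CRT}. They derive the whole-space equation from a branching particle system and show that, once blow-up is suppressed, the approximation holds with an algebraic rate on every bounded time interval.

\medskip

Much less is known about what the bounded solutions do in large time. Patterned equilibria bifurcate from the constant state \cite{KOST}, and the dimension of the attractor can be bounded from below through the instability of that state \cite{ATEYM}. Painter and Hillen~\cite{PH} found periodic solutions, period doubling and a positive Lyapunov exponent in simulations on an interval. Oscillations were further investigated by numerical and asymptotic methods in \cite{EIM,KWW}. We are not aware of a proof that \eqref{eq:KS} has chaotic solutions, in any dimension or for any parameters. The question also matters at the microscopic level, since it bears on whether a convergence result like that of \cite{CRT} can be made uniform in time, as has been done for some conservative systems with singular kernels \cite{CazRT}.

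\medskip

Our first main result, Theorem~\ref{th:universal}, shows that \eqref{eq:KS} is \emph{universal} whenever $\mu<\chi$. Given a vector field $f$ on a closed manifold $\MM$, we find $\nu$ and $\Omega$ such that the semiflow $S_t$ of \eqref{eq:KS} has an exponentially attracting invariant manifold $\iota(\MM)$ on which
\[
S_t\circ\iota=\iota\circ g^{\delta t}.
\]
Here $\delta>0$, and $g^t$ is the flow of a vector field $g$ that is as close to $f$ in $C^1$ as we wish. The condition $\mu<\chi$ is exactly the one under which the constant state can become linearly unstable, and $\nu$ is taken just above the instability threshold.

Our second main result, Theorem~\ref{th:horizon}, is a consequence for particle systems. For generic $u_0$ in a non-empty open set, the empirical measure $\mu^N$ of any particle system started from a Poisson sample of intensity $Nu_0$ satisfies
\[
\limsup_{N\to\infty}\ \PP\Big(\sup_{t\le C\log N}\|\mu^N_t-u_t\|_0>\eta\Big)=1,
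\]
where $C,\eta>0$ are fixed and $\|\cdot\|_0$ is the Kantorovich--Rubinstein distance. Suppression of blow-up therefore does not lead to a mean-field limit that is uniform in time.

\medskip

\emph{The first ingredient of the proof is algebraic.} Just above the threshold, two nearby eigenvalues $a<b$ of the Neumann Laplacian are neutrally stable. The corresponding modes interact through the integrals $\int\phi_i\phi_j\phi_k$ of triples of eigenfunctions. The interactions of type $(a,a,b)$ have a gradient structure, and so do those of type $(a,b,b)$, but the two structures give different weights to the two families of modes. The mismatch is proportional to $(b-a)^2(9ab-2a-2b)$. We use it to let one mode drive another without feedback, and then to assemble a network that approximates any vector field.

\emph{The second ingredient is geometric.} We show that a small deformation of a square can prescribe an arbitrarily long list of eigenvalues together with all their triple integrals. This rests on an arithmetic property of the lattice points on the circle of radius $37^{k/2}$, for odd $k$.

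\medskip

Realising vector fields on centre manifolds is a method developed by Pol\'a\v{c}ik~\cite{Polacik} for scalar parabolic equations. Dancer and Pol\'a\v{c}ik~\cite{DP} used the domain as a parameter, together with the nonlinearity. Vakulenko~\cite{Vak00,Vak18} obtained arbitrary structurally stable dynamics in neural networks and reaction-diffusion systems by passing through slow-fast quadratic systems, and our algebraic step follows this general plan. Universality results for the Euler equations on manifolds of high dimension are due to Tao~\cite{Tao} and Torres de Lizaur~\cite{TdL}. Prescribing eigenvalues by transversality and a fixed point argument is an idea of Colin de Verdi\`ere~\cite{CdV}, and the density argument for networks is classical \cite{Pinkus}. The difficulty in \eqref{eq:KS} is that the nonlinearity, the metric and the dimension are fixed and the coefficients are constant. The whole vector field has to be encoded in the shape of the boundary.

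\paragraph{Organisation of the paper.}
Section~\ref{sec:main} fixes the setting, recalls three invariant manifold theorems and states the main results. Theorem~\ref{th:universal} is reduced to three propositions in Subsection~\ref{sub:scheme}. These are proved in Subsections~\ref{sub:algebra}, \ref{sub:geometry} and~\ref{sub:reduction}. Section~\ref{sec:particles} contains the proof of Theorem~\ref{th:horizon}.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Notations and standard properties}

Throughout, $d\in\{2,3\}$ and $\Delta$ is the Neumann Laplacian of $\Omega$. Eigenvalues are those of $-\Delta$.

\begin{itemize}[leftmargin=*]
\item \emph{The semiflow.} Set $u_*=\nu/\mu$ and $\kappa=\chi u_*$. Write $u=u_*(1+w)$, $c=u_*(1+z)$ and $v=(1-\Delta)z$. Then \eqref{eq:KS} becomes
\begin{equation}\label{eq:wv}
\pa_tw=(\Delta-\nu)w-\kappa\Delta z+\mathcal N,\qquad \tau\pa_tv=(1-\Delta)(w-v),\qquad
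\mathcal N=-\kappa\nabla\cdot(w\nabla z)-\nu w^2 .
\end{equation}
The unknown is $U=(w,v)$ in $X=H^1\times H^1$ if $\tau>0$, and $U=w=v$ in $X=H^1$ if $\tau=0$. Let $X_0$ be the corresponding $L^2$ space. We have $\mathcal N=-\kappa\nabla w\cdot\nabla z+\kappa w(v-z)-\nu w^2$. Since $\|z\|_{H^3}\le C\|v\|_{H^1}$, $H^2\subset L^\infty$ and $H^1\subset L^4$,
\begin{equation}\label{eq:bilinear}
\mathcal N \text{ is a bounded quadratic map from } X \text{ to } L^2 .
\end{equation}
Hence \eqref{eq:wv} defines a local semiflow $S_t$ on $X$, which is smooth in the initial data \cite[Chapter~3]{Henry}. We identify $U$ with the corresponding $(u,c)$.

\item \emph{The linearisation.} On an eigenfunction with eigenvalue $\lambda$, the linear part of \eqref{eq:wv} acts as
\[
\mathsf A(\lambda)=\begin{pmatrix}-\lambda-\nu&\kappa\lambda/(1+\lambda)\\ (1+\lambda)/\tau&-(1+\lambda)/\tau\end{pmatrix}\ \text{ if }\tau>0,
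\qquad \mathsf A(\lambda)=-\frac{\mathsf D(\lambda)}{1+\lambda}\ \text{ if }\tau=0,
\]
where $\mathsf D(\lambda)=(\lambda+\nu)(\lambda+1)-\kappa\lambda$. The matrix has negative trace and determinant $\mathsf D(\lambda)/\tau$. So the mode is exponentially stable if and only if $\mathsf D(\lambda)>0$. If $\mu\ge\chi$, this holds for all $\lambda\ge0$. If $\mu<\chi$, define the instability threshold
\[
\nu_*=a_*^2,\qquad a_*=\frac{\sqrt\mu}{\sqrt\chi-\sqrt\mu}.
\]
For $\nu<\nu_*$, all modes are again stable. For $\nu>\nu_*$, the polynomial $\mathsf D$ has two roots $0<a<b$, which satisfy
\begin{equation}\label{eq:roots}
ab=\nu,\qquad (1+a)(1+b)=\kappa,\qquad a,b\to a_*\ \text{ as }\nu\downarrow\nu_* .
\end{equation}

\item \emph{Attraction.} A compact invariant set $\AAA$ of a semiflow \emph{attracts at rate} $\varrho>0$ if $\dist(S_tU,\AAA)\le Ce^{-\varrho t}\dist(U,\AAA)$ for all $t\ge0$ and all $U$ near $\AAA$. Consider a compact invariant $C^1$ submanifold $\AAA$, without boundary, of a $C^1$ vector field on an open subset of $\R^D$. It is \emph{normally attracting}, with rates $0\le\varrho'<\varrho$, if it attracts at rate $\varrho$ and $\|DS_{-t}|_{T\AAA}\|\le Ce^{\varrho't}$ for $t\ge0$.

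\item For finite measures on $\overline\Omega$, $\|m-m'\|_0$ is the supremum of $\int\phi\,d(m-m')$ over the $1$-Lipschitz functions $\phi$ with $|\phi|\le1$.
\end{itemize}

We use the following three classical theorems.

\begin{enumerate}[leftmargin=*]
\item[(P)] \emph{Persistence} \cite{Fen71,HPS}. Let $\AAA$ be normally attracting for $G$ with rates $\varrho'<\varrho$, and let $\varrho'<\varrho_1'<\varrho_1<\varrho$. Every field close enough to $G$ in $C^1$ near $\AAA$ has a normally attracting manifold with rates $\varrho_1'<\varrho_1$. This manifold tends to $\AAA$ in $C^1$ as the field tends to $G$.

\item[(S)] \emph{Slow manifolds} \cite{Fen79,Jones}. Consider a smooth system $\dot x=F(x,q,\eta)$, $\eta\dot q=H(x,q,\eta)$. Let $q=k_0(x)$ be a smooth solution of $H(x,q,0)=0$ near a closed ball $\overline B$, along which the eigenvalues of $\pa_qH$ have negative real parts. For small $\eta>0$, there is a locally invariant graph $q=k_\eta(x)$ over $B$, and $k_\eta\to k_0$ in $C^2$. Orbits starting near it satisfy
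\[
|q_t-k_\eta(x_t)|\le Ce^{-t/(C\eta)}|q_0-k_\eta(x_0)|
\]
as long as $x_t\in B$.

\item[(C)] \emph{Centre manifolds} \cite[Section~6.1]{Henry}, \cite{ChowLu}. Let $Y\subset Y_0$ be Hilbert spaces and let $e^{tA}$ be an analytic semigroup on both, with
\[
\|e^{tA}\|_{Y\to Y}+t^{1/2}\|e^{tA}\|_{Y_0\to Y}\le C_0e^{-\varrho t}.
\]
Consider $\dot\xi=B\xi+F(\xi,\psi)$, $\dot\psi=A\psi+H(\xi,\psi)$ on $\R^D\times Y$, where $H$ takes values in $Y_0$ and $|B|+\|F\|_{C^2}+\|H\|_{C^2}\le\delta$. If $\delta$ is small, there is an invariant $C^1$ graph $\psi=\Psi(\xi)$ with $\|\Psi\|_{C^1}\le C\delta$, and every orbit satisfies
\[
\|\psi_t-\Psi(\xi_t)\|_Y\le Ce^{-\varrho t/2}\|\psi_0-\Psi(\xi_0)\|_Y .
\]
The constant $C$ and the bound on $\delta$ depend only on $C_0$ and $\varrho$.
\end{enumerate}

The next lemma allows us to combine these theorems.

\begin{lemma}\label{lem:nested}
Let $S_t$ be a locally Lipschitz semiflow, $\mathcal W=\{\psi=\Psi(\xi)\}$ a locally invariant Lipschitz graph and $\AAA\subset\mathcal W$ a compact invariant set. Assume that $\AAA$ attracts at rate $\varrho$ within $\mathcal W$. Assume also that $\|\psi_t-\Psi(\xi_t)\|\le Ce^{-\varrho t}\|\psi_0-\Psi(\xi_0)\|$ as long as the orbit stays near $\AAA$. Then $\AAA$ attracts in the whole space at every rate $\varrho_1<\varrho$.
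\end{lemma}

\begin{proof}
For $U=(\xi,\psi)$, let $\overline U=(\xi,\Psi(\xi))$, $d_1(U)=\dist(\overline U,\AAA)$ and $d_2(U)=\|U-\overline U\|$. Then $d_1+d_2$ is comparable to $\dist(\cdot,\AAA)$. Fix a large $t_0$ and set $\vartheta=e^{-\varrho_1t_0}$. Comparing $S_{t_0}U$ with $S_{t_0}\overline U\in\mathcal W$, we find $K$ such that, near $\AAA$,
\[
d_2\circ S_{t_0}\le\tfrac\vartheta2d_2,\qquad d_1\circ S_{t_0}\le\tfrac\vartheta2d_1+Kd_2 .
\]
Thus $S_{t_0}$ contracts $d_1+2K\vartheta^{-1}d_2$ by the factor $\vartheta$, and we iterate.
\end{proof}

\subsection{Universality of the logistic Keller--Segel PDE}

By a \emph{box} we mean a square if $d=2$, and a rectangular box with a square base if $d=3$.

\begin{theorem}\label{th:universal}
Let $d\in\{2,3\}$, $\tau\ge0$ and $\chi>\mu>0$. Let $f$ be a smooth vector field on a smooth compact manifold $\MM$ without boundary, and let $\eps\in(0,1)$. There exists $\nu_1>\nu_*$ such that, for every $\nu\in(\nu_*,\nu_1)$, one can find a smooth bounded domain $\Omega\subset\R^d$, a number $\delta>0$, a $C^1$ embedding $\iota:\MM\to X$ and a $C^1$ vector field $g$ on $\MM$ with the following properties.
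\begin{enumerate}[label=(\alph*)]
\item $\|g-f\|_{C^1}<\eps$, and $S_t\circ\iota=\iota\circ g^{\delta t}$ for all $t\ge0$.
\item The invariant manifold $\AAA=\iota(\MM)$ attracts at a positive rate in $X$.
\item On $\AAA$, the density $u$ is continuous and $\|u-u_*\|_{L^\infty}<\eps u_*$. In particular, it is positive.
\item $\Omega$ is diffeomorphic to a ball, and $(1-\eps)Q\subset\Omega\subset(1+\eps)Q$ for a box $Q$ centred at the origin.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:chaos}
Let $d\in\{2,3\}$, $\tau\ge0$, $\chi>\mu>0$ and $k\ge2$. For every $\nu>\nu_*$ close enough to $\nu_*$, each of the following occurs on some smooth bounded domain.
\begin{enumerate}[label=(\roman*)]
\item The system \eqref{eq:KS} has $k$ distinct, non-stationary, exponentially attracting periodic orbits.
\item It has an exponentially attracting invariant manifold of dimension $k+1$ on which it is a transitive Anosov flow. This attractor has positive topological entropy, and periodic orbits are dense in it.
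\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take a non-vanishing field on a disjoint union of $k$ circles. For (ii), take the suspension of a hyperbolic automorphism of the $k$-dimensional torus. Every field that is close to it in $C^1$ is Anosov and orbit equivalent to it \cite[Chapters~17--18]{KH}.
\end{proof}

\begin{remark}[The range of parameters]
For $\tau=0$, the theorem applies in the regime where blow-up is suppressed: for all $0<\mu<\chi$ if $d=2$, and for $\chi/3<\mu<\chi$ if $d=3$. If $\mu\ge\chi$ or $\nu<\nu_*$, the constant state is exponentially stable on every domain. Once $\Omega$ is chosen, the conclusions persist for an open set of parameters $(\chi,\mu,\nu)$, see the end of Subsection~\ref{sub:reduction}. By (i), there can be no strict Lyapunov functional valid on all domains.
\end{remark}

\begin{remark}[Scope]
The domain depends on $f$, and the solutions that we construct have small amplitude and evolve slowly. We do not prove that the large-amplitude patterns computed on an interval in \cite{PH} are chaotic. The degradation term $-c$ is what gives $\mathsf D$ two positive roots, so the whole-space equation of \cite{CRT} is not covered.
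\end{remark}

\subsection{Large-time breakdown of particle approximations}

Here $\tau=0$, and $u_t$ denotes the solution of \eqref{eq:KS} started from $u_0$.

\begin{definition}[Particle scheme]
A particle scheme is a sequence of Markov kernels, indexed by $N\ge1$. Each kernel maps a finite configuration of points of $\Omega$ to the law of a c\`adl\`ag process $(\mu^N_t)_{t\ge0}$ with values in the finite measures on $\overline\Omega$. We write $\PP^N_{u_0}$ for the law of $\mu^N$ when the configuration is a Poisson process of intensity $Nu_0$.
\end{definition}

The only restriction is that the dynamics knows $u_0$ through the initial particles alone. The definition includes the analogue in $\Omega$, with reflection at the boundary, of the branching system of \cite{CRT}, for any mollifier and any cutoff.

\begin{theorem}\label{th:horizon}
Let $d\in\{2,3\}$, $\tau=0$ and $\chi>\mu>0$. For every $\nu>\nu_*$ close enough to $\nu_*$, there exist a smooth bounded domain $\Omega$, a non-empty open set $\mathcal U\subset H^1(\Omega)\cap C(\overline\Omega)$ of positive functions and constants $C,\eta>0$ with the following property. Solutions started in $\mathcal U$ are global and, for every particle scheme,
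\begin{equation}\label{eq:horizon}
\limsup_{N\to\infty}\ \PP^N_{u_0}\Big(\sup_{t\le C\log N}\|\mu^N_t-u_t\|_0>\eta\Big)=1
\end{equation}
for all $u_0$ in a dense $G_\delta$ subset of $\mathcal U$.
\end{theorem}

\begin{remark}[The exceptional set]
An unstable equilibrium would give such an obstruction at special initial data. Here it occurs throughout an open set. Some exceptional data must be allowed, since a scheme may ignore its input and follow one fixed solution.
\end{remark}

\section{Realisation of vector fields by the PDE}

\subsection{Interaction of the critical modes: Proof of Theorem~\ref{th:universal}}\label{sub:scheme}

Let $\nu>\nu_*$. For $\lambda$ near $a$ or $b$, $\mathsf A(\lambda)$ has a simple eigenvalue $\sigma(\lambda)$ close to $0$. It vanishes at $a$ and $b$ with non-zero derivative, because these are simple roots of $\mathsf D$. If $\tau>0$, let $e(\lambda)$ be the eigenvector with first component $1$. At $\lambda\in\{a,b\}$, we have $e(\lambda)=(1,1)$, and the spectral projection of $(1,0)$ is $\mathsf m_\lambda e(\lambda)$, where
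\[
\mathsf m_\lambda=\Big(1+\tau\frac{\lambda+\nu}{1+\lambda}\Big)^{-1}>0 .
\]
If $\tau=0$, we set $e(\lambda)=1$, and $\mathsf m_\lambda=1$.

Let $\phi_1,\dots,\phi_D$ be orthonormal eigenfunctions with eigenvalues $\lambda_1,\dots,\lambda_D$, and let $\TT_{ijk}=\int_\Omega\phi_i\phi_j\phi_k$. Testing $\Delta(\phi_j\phi_k)$ against $\phi_i$ gives
\[
\int_\Omega\phi_i\nabla\phi_j\cdot\nabla\phi_k=\tfrac12(\lambda_j+\lambda_k-\lambda_i)\TT_{ijk}.
\]
Therefore, for $w=v=\sum_i\xi_i\phi_i$,
\begin{equation}\label{eq:q}
\int_\Omega\mathcal N\phi_k=\sum_{i,j}q(\lambda_k;\lambda_i,\lambda_j)\TT_{ijk}\xi_i\xi_j,\qquad
q(\lambda_k;\lambda_i,\lambda_j)=\frac\kappa4\Big(\frac{\lambda_k+\lambda_j-\lambda_i}{1+\lambda_j}+\frac{\lambda_k+\lambda_i-\lambda_j}{1+\lambda_i}\Big)-\nu .
\end{equation}

Suppose that the first $D'$ eigenvalues equal $a$ and the last $D''$ equal $b$, and split $\xi=(\xi',\xi'')$ accordingly. Write
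\begin{equation}\label{eq:P}
\tfrac13\sum_{i,j,k}\TT_{ijk}\xi_i\xi_j\xi_k=P_{30}+P_{21}+P_{12}+P_{03},
\end{equation}
where $P_{lm}$ is homogeneous of degree $l$ in $\xi'$ and $m$ in $\xi''$. Multiplying \eqref{eq:q} by $\mathsf m_{\lambda_k}$, we obtain the quadratic part of the field
\begin{equation}\label{eq:model}
G(\xi)=\Gamma\xi+\begin{pmatrix}\nabla_{\xi'}\,(\alpha_0P_{30}+\alpha_1P_{21}+\alpha_2P_{12})\\[0.2em] \nabla_{\xi''}(\beta_1P_{21}+\beta_2P_{12}+\beta_0P_{03})\end{pmatrix}.
\end{equation}
By \eqref{eq:roots}, the coefficients are
\begin{align*}
\alpha_0&=\mathsf m_a\,q(a;a,a)=\mathsf m_a\tfrac a2(1-b), & \beta_0&=\mathsf m_b\,q(b;b,b)=\mathsf m_b\tfrac b2(1-a),\\
\alpha_1&=\mathsf m_a\,q(a;a,b)=\mathsf m_a\tfrac14(2a-ab-b^2), & \beta_1&=\mathsf m_b\,q(b;a,a)=\mathsf m_b\tfrac b2(1+b-2a),\\
\alpha_2&=\mathsf m_a\,q(a;b,b)=\mathsf m_a\tfrac a2(1+a-2b), & \beta_2&=\mathsf m_b\,q(b;a,b)=\mathsf m_b\tfrac14(2b-ab-a^2).
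\end{align*}
Expanding the products gives the key identity
\begin{equation}\label{eq:det}
\alpha_1\beta_2-\alpha_2\beta_1=\frac{\mathsf m_a\mathsf m_b}{16}\,(b-a)^2\,(9ab-2a-2b).
\end{equation}
Now $\alpha_0\beta_0$ vanishes only if $\mathsf D(1)=0$, that is $\kappa=2+2\nu$, and \eqref{eq:det} vanishes only if $2\kappa=2+11\nu$. Since $\kappa=\chi\nu/\mu$, each equation has at most one solution $\nu$. Hence, for all $\nu>\nu_*$ close enough to $\nu_*$,
\begin{equation}\label{eq:nondeg}
\alpha_0\,\beta_0\,(\alpha_1\beta_2-\alpha_2\beta_1)\ne0 .
\end{equation}
We call \emph{model field} any field \eqref{eq:model} in which $\Gamma=\operatorname{diag}(\gamma_k)$ is an arbitrary diagonal matrix and the $P_{lm}$ are arbitrary polynomials with the stated degrees.

Embed $\MM$ smoothly in $\R^n\setminus\{0\}$, and let $\varpi$ be the nearest-point projection from a tubular neighbourhood onto $\MM$. For $D\ge n$, denote by $x$ the first $n$ coordinates of $\xi\in\R^D$.

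\begin{definition}
A $C^1$ field $G$ on an open subset of $\R^D$ \emph{carries} $f$ if it has a normally attracting manifold such that $\xi\mapsto\varpi(x)$ is a diffeomorphism from this manifold onto $\MM$, which sends $G$ to a field $g$ with $\|g-f\|_{C^1}<\eps$.
\end{definition}

The field $g$ is the composition of the $C^1$ map $\xi\mapsto D\varpi(x)\,G_x(\xi)$, where $G_x$ is the $x$-component of $G$, with the inverse of this diffeomorphism. So $g$ is $C^1$ and, by (P), \emph{carrying $f$ is an open property in $C^1$}.

Theorem~\ref{th:universal} follows from three propositions. The first says that model fields are universal.

\begin{proposition}\label{prop:algebra}
There exist $D',D''$, depending only on $(\MM,f,\eps)$, such that whenever \eqref{eq:nondeg} holds, some model field on $\R^{D'}\times\R^{D''}$ carries $f$.
\end{proposition}

The second provides domains with prescribed spectral data.

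\begin{proposition}\label{prop:geometry}
Let $D\ge1$ and $a_*,\eps>0$. There exist $r\in(0,a_*/2)$, $r_1>0$ and a family $\mathcal O$ of smooth domains satisfying (d) with the following property. For all $\lambda_1,\dots,\lambda_D\in[a_*-r,a_*+r]$ and every symmetric tensor $\TT$ with $\max|\TT_{ijk}|\le r_1$, there is $\Omega\in\mathcal O$ such that
\begin{enumerate}[label=(\roman*)]
\item the eigenvalues of $\Omega$ in $(a_*-2r,a_*+2r)$, counted with multiplicity, are $\lambda_1,\dots,\lambda_D$;
\item there are corresponding orthonormal eigenfunctions with $\int_\Omega\phi_i\phi_j\phi_k=\TT_{ijk}$ for all $i,j,k$.
\end{enumerate}
The domains of $\mathcal O$ are the images of one smooth domain under a compact family of smooth diffeomorphisms. In particular, their Sobolev and elliptic regularity constants are uniformly bounded.
\end{proposition}

The third transfers model fields to the PDE.

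\begin{proposition}\label{prop:reduction}
Let $r$ and $\mathcal O$ be given by Proposition~\ref{prop:geometry} with $D=D'+D''$, and assume that $a,b\in(a_*-r,a_*+r)$. Let $G$ be a model field and $B_R$ a ball of $\R^D$. For every small $\delta>0$, there are $\Omega\in\mathcal O$ and a locally invariant $C^1$ graph over $B_R$ in $X$ on which \eqref{eq:wv} reads
\[
\dot\xi=\delta\,G_\delta(\xi),\qquad \|G_\delta-G\|_{C^1(B_R)}\le C\delta .
\]
This graph attracts nearby orbits exponentially, in the sense of Lemma~\ref{lem:nested}. On its compact invariant subsets, $w$ is continuous and $\|w\|_{L^\infty}\le C\delta$. The constant $C$ does not depend on $\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
Take $D',D''$ from Proposition~\ref{prop:algebra}, and then $r$ and $\mathcal O$ from Proposition~\ref{prop:geometry}. Choose $\nu_1$ so that \eqref{eq:nondeg} holds and $a,b\in(a_*-r,a_*+r)$ for all $\nu\in(\nu_*,\nu_1)$. Fix such a $\nu$, a model field $G$ carrying $f$, and a ball $B_R$ containing the corresponding manifold. For small $\delta$, the field $G_\delta$ of Proposition~\ref{prop:reduction} also carries $f$. Lifting its manifold to the invariant graph gives $\iota$ and $g$, and proves (a) and (c). Lemma~\ref{lem:nested} gives (b), and (d) holds because $\Omega\in\mathcal O$.
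\end{proof}

\subsection{Universality of the model fields: Proof of Proposition~\ref{prop:algebra}}\label{sub:algebra}

\textbf{Step 1: Extension of $f$.} Near $\MM$, set $F_0(x)=f(\varpi(x))-K(x-\varpi(x))$. Since $f(\varpi(x))$ is orthogonal to $x-\varpi(x)$, the distance to $\MM$ decays exactly like $e^{-Kt}$. For large $K$, the manifold $\MM$ is normally attracting, so $F_0$ carries $f$. Using a cutoff, extend $F_0$ smoothly to $\R^n$ with $F_0(0)=0$. Let $B$ be an open ball centred at $0$ that contains $\MM$.

\medskip

\noindent\textbf{Step 2: Approximation by a network.} For $|t|<\frac14$, let $h(t)=\frac12(1-\sqrt{1-4t})$, so that $h(t)-h(t)^2=t$. The Taylor coefficients of $h$ of order $k\ge1$ are Catalan numbers, and none is zero. Consider the closed span in $C^1(\overline B)$ of the functions $h(\ell\cdot x)$, where $\ell\in\R^n$ and $|\ell\cdot x|\le\frac18$ on $\overline B$. Taking difference quotients of $t\mapsto h(t\,\ell\cdot x)$ at $t=0$, we see that it contains $(\ell\cdot x)^k$ for all $k\ge1$. These powers span the polynomials that vanish at $0$, so the closed span contains every smooth function that vanishes at $0$.

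Hence there are an integer $m$, an $n\times m$ matrix $V$ and an $m\times n$ matrix $L$ such that
\[
F_1(x)=Vh(Lx)
\]
is close enough to $F_0$ in $C^1(\overline B)$ to carry $f$. Here $h$ acts on each component, and the components of $Lx$ lie in $[-\frac18,\frac18]$. We set $D'=n+1$ and $D''=m+1$. These numbers depend only on $(\MM,f,\eps)$.

\medskip

\noindent\textbf{Step 3: The model field.} Write $\xi'=(x,s)\in\R^n\times\R$ and $\xi''=(y,s')\in\R^m\times\R$. Let $\eta>0$. By \eqref{eq:nondeg}, there are $n\times m$ matrices $M$ and $M'$, affine in $\eta$, such that
\begin{equation}\label{eq:MM}
\alpha_1M+\alpha_2M'=\eta V,\qquad \beta_1M+\beta_2M'=L^{\top}.
\end{equation}
This is where \eqref{eq:det} is used: the action of $y$ on $x$ and that of $x$ on $y$ can be chosen independently. Take
\[
P_{30}=-\frac{s^3}{3\alpha_0},\qquad P_{21}=s\,x\cdot My,\qquad P_{12}=s'\,x\cdot M'y,\qquad
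P_{03}=\frac1{3\beta_0}\Big(\frac1\eta\sum_{k}y_k^3-s'^3\Big).
\]
Let $\Gamma$ be $0$ on $x$, $-1/\eta$ on $y$, and $1/\eta$ on $s$ and $s'$. With $y^2=(y_k^2)_k$, the equation $\dot\xi=G(\xi)$ reads
\begin{align*}
\dot x&=(\alpha_1sM+\alpha_2s'M')y, & \dot s&=s(\eta^{-1}-s)+\alpha_1\,x\cdot My,\\
\dot y&=(\beta_1sM+\beta_2s'M')^\top x+\eta^{-1}(y^2-y), & \dot s'&=s'(\eta^{-1}-s')+\beta_2\,x\cdot M'y.
\end{align*}
Substituting $s=\eta^{-1}+\zeta$ and $s'=\eta^{-1}+\zeta'$, and using \eqref{eq:MM}, we obtain
\begin{align*}
\dot x&=Vy+(\alpha_1\zeta M+\alpha_2\zeta'M')y, & \eta\dot\zeta&=-\zeta+\eta(\alpha_1\,x\cdot My-\zeta^2),\\
\eta\dot y&=Lx-y+y^2+\eta(\beta_1\zeta M+\beta_2\zeta'M')^\top x, & \eta\dot\zeta'&=-\zeta'+\eta(\beta_2\,x\cdot M'y-\zeta'^2).
\end{align*}

\medskip

\noindent\textbf{Step 4: The slow manifold.} The last system has the form required in (S), with fast variables $(y,\zeta,\zeta')$. At $\eta=0$, the fast equations are solved by $y=h(Lx)$ and $\zeta=\zeta'=0$. Their linearisation is diagonal, with entries $-\sqrt{1-4(Lx)_k}$ and $-1$. So (S) applies, and the field induced on the slow manifold converges to $F_1$ in $C^1$ as $\eta\to0$.

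By (P), this field carries $f$ for small $\eta$, with rates $\varrho'<\varrho$ that do not depend on $\eta$. The slow manifold attracts at rate $1/(C\eta)$, which exceeds $\varrho$ for small $\eta$. By Lemma~\ref{lem:nested}, the manifold carrying $f$ attracts in $\R^{D'+D''}$ at every rate below $\varrho$. It is therefore normally attracting for $G$, and $G$ carries $f$. \qed

\subsection{Prescribing eigenvalues and triple integrals: Proof of Proposition~\ref{prop:geometry}}\label{sub:geometry}

Let $\lambda=37^{2D-1}$. Take $Q=(0,\pi)^2$ if $d=2$, and $Q=(0,\pi)^2\times(0,\pi/\sqrt{\lambda+1})$ if $d=3$. In both cases, $\lambda$ is the only eigenvalue of $Q$ in $(\lambda-1,\lambda+1)$. Its eigenfunctions are the $\cos(mx_1)\cos(m'x_2)$ with $m^2+m'^2=\lambda$.

\medskip

\noindent\textbf{Step 1: Arithmetic of the frequencies.} We have $37=\omega\bar\omega$, where $\omega=6+\mathrm i$ and $\bar\omega$ are non-associate Gaussian primes. Up to units and conjugation, the Gaussian integers of norm $\lambda$ are therefore the $37^{j-1}\omega^{2D+1-2j}$, for $1\le j\le D$. None lies on an axis or on a diagonal. So the non-negative solutions of $m^2+m'^2=\lambda$ are $2D$ pairs $(m_i,m_i')$, which we label so that
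\[
m_j>m_j'>0\quad\text{and}\quad (m_{D+j},m'_{D+j})=(m_j',m_j)\qquad\text{for } j\le D.
\]
Moreover, $(m_j,m_j')=37^{j-1}(A_j,B_j)$ with $37\mid A_j^2+B_j^2$. Since $37$ divides no power of $\omega$, it divides neither $A_j$ nor $B_j$. We claim that, for integers $n_i$,
\begin{equation}\label{eq:dissociated}
\sum_{i=1}^{2D}n_im_i=0\quad\text{and}\quad\sum_{i=1}^{2D}|n_i|\le6\qquad\Longrightarrow\qquad n_1=\dots=n_{2D}=0 .
\end{equation}
Otherwise, let $j$ be the smallest index with $(n_j,n_{D+j})\ne(0,0)$. Then $n_jA_j\equiv-n_{D+j}B_j$ modulo $37$. Squaring and using $B_j^2\equiv-A_j^2$, we find that $37$ divides $n_j^2+n_{D+j}^2$. This is impossible, because this number lies between $1$ and $36$.

Set $\phi_i=c_0\cos(m_ix_1)\cos(m_i'x_2)$, viewed as a function on $\R^d$. The constant $c_0>0$ normalises it in $L^2(Q)$ and does not depend on $i$. As $\lambda$ is odd, so is $m_i+m_i'$. Hence $\phi_i$ is odd under $(x_1,x_2)\mapsto(\pi-x_1,\pi-x_2)$, and
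\begin{equation}\label{eq:T0}
\int_Q\phi_i\phi_j\phi_k=0\qquad\text{for all } i,j,k.
\end{equation}

\medskip

\noindent\textbf{Step 2: First variations.} Let $\Omega$ be a domain close to $Q$ whose eigenvalues in $(\lambda-\frac12,\lambda+\frac12)$ span a space $E$ of dimension $2D$. Project the $\phi_i$ orthogonally on $E$ and apply the Gram--Schmidt procedure. This gives an orthonormal basis $(\phi_i^\Omega)$ of $E$. Define $\Theta(\Omega)=(\Lambda,\TT)$ by
\[
\Lambda_{ij}=\int_\Omega\nabla\phi_i^\Omega\cdot\nabla\phi_j^\Omega\quad(i\le j\le2D),\qquad
\TT_{ijk}=\int_\Omega\phi_i^\Omega\phi_j^\Omega\phi_k^\Omega\quad(i\le j\le k\le D),
\]
and extend $\Lambda$ and $\TT$ by symmetry. By \eqref{eq:T0}, $\Theta(Q)=(\lambda I,0)$.

Let $\Omega_\theta=(\mathrm{id}+V_\theta)(Q)$, where the smooth field $V_\theta$ depends linearly on a small finite-dimensional parameter $\theta$. Pulled back to $Q$, the Dirichlet form and the $L^2$ product depend analytically on $\theta$. By perturbation theory \cite[Chapter~VII]{Kato}, $\phi_i^{\Omega_\theta}\circ(\mathrm{id}+V_\theta)$ is a smooth function of $\theta$ with values in $H^1(Q)\subset L^3(Q)$. So $\theta\mapsto\Theta(\Omega_\theta)$ is smooth.

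We compute its derivative along $\Omega_t=(\mathrm{id}+tV)(Q)$, and denote it by a prime. Write $\phi_i^{\Omega_t}=\phi_i+t\,\rho_i^t$ on $\Omega_t$. Then $\rho_i^t\circ(\mathrm{id}+tV)$ converges in $H^1(Q)$ to a function $\phi_i'$. For every smooth $\psi$ on $\R^d$,
\[
\int_{\Omega_t}\nabla\phi_i^{\Omega_t}\cdot\nabla\psi=\sum_l\Lambda_{il}\int_{\Omega_t}\phi_l^{\Omega_t}\psi .
\]
Set $b(\phi,\psi)=\nabla\phi\cdot\nabla\psi-\lambda\phi\psi$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:variation}
\int_Qb(\phi_i',\psi)+\int_{\pa Q}b(\phi_i,\psi)\,V\cdot n=\sum_l\Lambda'_{il}\int_Q\phi_l\psi .
\end{equation}
With $\psi=\phi_j$, the first integral vanishes, and we obtain
\begin{equation}\label{eq:Lprime}
\Lambda_{ij}'=\int_{\pa Q}b(\phi_i,\phi_j)\,V\cdot n .
\end{equation}
Next, let
\[
\psi_{jk}=\frac{c_0^2}4\sum_{s,s'\in\{-1,1\}}\frac{\cos((m_j+sm_k)x_1)\,\cos((m_j'+s'm_k')x_2)}{\lambda+2s\,m_jm_k+2s'm_j'm_k'} .
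\]
The denominators are odd, hence non-zero. This function solves $(-\Delta-\lambda)\psi_{jk}=\phi_j\phi_k$ with Neumann conditions on $Q$, and it is orthogonal to all the $\phi_l$ by parity. So \eqref{eq:variation} with $\psi=\psi_{jk}$ gives
\[
\int_Q\phi_i'\phi_j\phi_k=-\int_{\pa Q}b(\phi_i,\psi_{jk})\,V\cdot n .
\]
It follows that
\begin{equation}\label{eq:Tprime}
\TT_{ijk}'=\int_{\pa Q}\big(\phi_i\phi_j\phi_k-b(\phi_i,\psi_{jk})-b(\phi_j,\psi_{ki})-b(\phi_k,\psi_{ij})\big)\,V\cdot n .
\end{equation}

\medskip

\noindent\textbf{Step 3: The derivative is invertible.} We restrict the integrands to the face $x_2=0$, where all derivatives in $x_2$ vanish. The integrand of \eqref{eq:Lprime} is a combination of $\cos((m_i\pm m_j)x_1)$. The coefficient of $\cos((m_i+m_j)x_1)$ is
\[
-\tfrac12c_0^2\,(\lambda+m_im_j)<0 .
\]
The integrand of \eqref{eq:Tprime} is a combination of $\cos((m_i\pm m_j\pm m_k)x_1)$. The coefficient of $\cos((m_i+m_j+m_k)x_1)$ is
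\[
\frac{c_0^3}4+\frac{c_0^3}8\sum_{\text{cyclic}}\ \sum_{s'\in\{-1,1\}}\frac{\lambda+m_i(m_j+m_k)}{\lambda+2m_jm_k+2s'm_j'm_k'} ,
\]
where the first sum runs over the cyclic permutations of $(i,j,k)$. This coefficient is positive for $i,j,k\le D$, since then $m_jm_k>m_j'm_k'$.

Call $m_i+m_j$ and $m_i+m_j+m_k$ the \emph{top frequencies} of the entries $\Lambda_{ij}$ and $\TT_{ijk}$. By \eqref{eq:dissociated}, distinct entries have distinct top frequencies. The other frequencies that appear are combinations of two or three of the $m_i$ whose coefficients sum to $0$ or $\pm1$. By \eqref{eq:dissociated} again, none of them equals a top frequency up to sign. Now take
\[
V_\theta(x)=-\Big(1-\frac{x_2}\pi\Big)\sum_{p}\theta_p\cos(px_1)\,e_2,
\]
where $p$ runs over the top frequencies. Then $V_\theta\cdot n=\sum_p\theta_p\cos(px_1)$ on the face $x_2=0$, and $V_\theta\cdot n=0$ on the other faces. By orthogonality of the cosines on $(0,\pi)$, the Jacobian matrix of $\Theta_0:\theta\mapsto\Theta(\Omega_\theta)$ at $0$ is diagonal with non-zero entries. So $\Theta_0$ is a diffeomorphism near $0$. Fix $r'\in(0,\frac14)$ so small that $\Theta_0^{-1}$ is defined on the closed ball $\mathcal B$ of radius $2r'$ around $(\lambda I,0)$, for the maximum norm on entries.

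\medskip

\noindent\textbf{Step 4: Rounding the corners.} Let $Q_l$ be smooth convex domains increasing to $Q$. For $\theta\in\Theta_0^{-1}(\mathcal B)$, set $\Theta_l(\theta)=\Theta((\mathrm{id}+V_\theta)(Q_l))$. All these domains satisfy a uniform cone condition, so they have uniformly bounded $H^1$ extension operators \cite{Chenais}. Along any convergent sequence of such domains, the Neumann eigenvalues converge \cite[Section~2.3]{Henrot}. The extended eigenfunctions are bounded in $H^1$. Along a subsequence, they thus converge weakly in $H^1$, and strongly in $L^3_{\mathrm{loc}}$, to orthonormal eigenfunctions of the limit domain. Hence $\Theta_l$ is well defined and continuous for large $l$, and it converges uniformly to $\Theta_0$.

Fix $l$ such that $\Theta_l\circ\Theta_0^{-1}$ is within $r'$ of the identity on $\mathcal B$. By Brouwer's theorem, the image of $\Theta_l$ contains the closed ball of radius $r'$ around $(\lambda I,0)$. We can therefore realise every $\TT$ with entries at most $r'$ in absolute value, together with
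\[
\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_D,\lambda+r',\dots,\lambda+r'),\qquad|\lambda_i-\lambda|\le r'/2 .
\]
Since $\Lambda$ is diagonal, the $\phi_i^\Omega$ are eigenfunctions. All the eigenvalues other than $\lambda_1,\dots,\lambda_D$ are at distance at least $r'$ from $\lambda$.

Finally, centre $Q$ and dilate by $\sqrt{\lambda/a_*}$. This multiplies the eigenvalues by $a_*/\lambda$ and the tensor by a fixed constant. Property (d) holds if $r'$ was taken small enough and $l$ large enough. \qed

\subsection{Reduction of the PDE: Proof of Proposition~\ref{prop:reduction}}\label{sub:reduction}

Let $\TT$ be the tensor associated with $G$ by \eqref{eq:P}. Fix $\eps_0>0$ such that $\eps_0\max|\TT_{ijk}|\le r_1$. Let $\lambda_k=a$ for $k\le D'$ and $\lambda_k=b$ otherwise. Since $\sigma'(a)\sigma'(b)\ne0$, for small $\delta$ there are $\lambda_k^\delta=\lambda_k+O(\delta)$ with
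\[
\sigma(\lambda_k^\delta)=\delta\gamma_k .
\]
Choose $\Omega\in\mathcal O$ with eigenvalues $\lambda_k^\delta$ and triple integrals $\eps_0\TT$. In what follows, constants may depend on $\eps_0$, $G$ and $R$, but not on $\delta$.

\medskip

\noindent\textbf{Step 1: Uniform linear estimates.} Let $\mathcal L$ be the linear part of \eqref{eq:wv}. Let $Y\subset X$ and $Y_0\subset X_0$ be the $\mathcal L$-invariant complements of the span of the $e(\lambda_k^\delta)\phi_k$. The associated projections are uniformly bounded.

Every other eigenvalue $\lambda$ of $\Omega$ satisfies $|\lambda-a_*|\ge2r$. As $\lambda\ge0$ runs over this range, $\mathsf A(\lambda)/(1+\lambda)$ and its limit at infinity form a compact set of matrices whose eigenvalues have negative real parts. Hence
\[
|e^{t\mathsf A(\lambda)}|\le Ce^{-2\varrho(1+\lambda)t}
\]
for some $\varrho>0$. If $\tau>0$, the same bound holds on the second eigendirection of each $\mathsf A(\lambda_k^\delta)$. Expanding in eigenfunctions, we see that the restriction of $\mathcal L$ to $Y_0$ satisfies the hypothesis of (C), with constants independent of $\delta$. The bound in \eqref{eq:bilinear} is also uniform on $\mathcal O$.

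\medskip

\noindent\textbf{Step 2: The invariant graph.} Write
\[
U=\frac\delta{\eps_0}\widehat U,\qquad \widehat U=\sum_k\xi_k\,e(\lambda_k^\delta)\phi_k+\psi,\qquad\psi\in Y .
\]
The equation for $\widehat U$ has linear part $\mathcal L$, which acts on $\xi$ as $\delta\Gamma$, and nonlinearity $(\delta/\eps_0)\mathcal N(\widehat U)$. Multiply the nonlinearity by a smooth compactly supported function of $\|\widehat U\|_X^2$ that equals $1$ when $\xi\in B_R$ and $\|\psi\|_X\le1$. Its $C^2$ norm is then $O(\delta)$. By (C), there is an exponentially attracting invariant graph $\psi=\Psi(\xi)$ with $\|\Psi\|_{C^1}=O(\delta)$. Over $B_R$, the cutoff equals $1$ near this graph.

\medskip

\noindent\textbf{Step 3: The reduced field.} On the graph,
\[
\dot\xi_k=\delta\gamma_k\xi_k+\frac\delta{\eps_0}\big(\mathsf m_{\lambda_k}+O(\delta)\big)\int_\Omega\mathcal N(\widehat U)\,\phi_k .
\]
Both components of $\widehat U$ equal $\sum_i\xi_i\phi_i$, up to an error $O(\delta)$ in $C^1(B_R;H^1)$. By \eqref{eq:bilinear} and \eqref{eq:q}, the integral equals
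\[
\eps_0\sum_{i,j}q(\lambda_k;\lambda_i,\lambda_j)\TT_{ijk}\xi_i\xi_j+O(\delta)\qquad\text{in } C^1(B_R).
\]
This proves that $\dot\xi=\delta\,(G(\xi)+O(\delta))$ in $C^1(B_R)$.

An orbit in a compact invariant subset of the graph is defined for all real times, with $\|U\|_X\le C\delta$ and $\|\mathcal N\|_{L^2}\le C\delta^2$. Duhamel's formula over a unit time interval gives $\|w\|_{H^{7/4}}\le C\delta$. We conclude by the embedding $H^{7/4}(\Omega)\subset C(\overline\Omega)$. \qed

\medskip

If $\Omega$ is kept fixed and $(\chi,\mu,\nu)$ is changed by $O(\delta^2)$, then $\sigma(\lambda_k^\delta)/\delta$ changes by $O(\delta)$ and the three steps are unaffected. This is why Theorem~\ref{th:universal} holds on an open set of parameters.

\section{Time horizon of the particle approximations}\label{sec:particles}

Let $\tau=0$, and let $\Omega$ and $\AAA$ be given by Corollary~\ref{cor:chaos}(ii) with $k=2$. In this section, $\|\cdot\|$ is the $H^1$ norm. We first show that sensitive dependence on the initial data extends to a neighbourhood of $\AAA$. Theorem~\ref{th:horizon} then follows from a testing argument of the kind used for minimax lower bounds in statistics.

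\subsection{Separation of nearby solutions}

\begin{lemma}\label{lem:separation}
There exist $\eta,\eta_1,C_1>0$ and, for each $p\in\AAA$, a non-empty open set $\mathcal C_p\subset H^1$, invariant under multiplication by non-zero scalars, with the following property. If $u_0$ and $\tilde u_0$ are within $\eta_1$ of $p$ and $\tilde u_0-u_0\in\mathcal C_p$, then both solutions are global and
\[
\|\tilde u_t-u_t\|_0>2\eta\qquad\text{for some } t\le C_1\big(1+\big|\log\|\tilde u_0-u_0\|\big|\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Invariant cones.} At $p\in\AAA$, decompose $v\in H^1$ as $v=v^u+v^{cs}+v^\perp$. Here $v^u$ and $v^{cs}$ belong to the unstable and centre-stable spaces of the Anosov flow on $\AAA$, and $v^\perp$ is orthogonal to $T_p\AAA$. This decomposition is continuous in $p$.

There is $C_0\ge1$ such that $\|DS_t(p)v^{cs}\|\le C_0\|v^{cs}\|$ for all $t\ge0$. Since $\dist(p+sv,\AAA)=|s|\,\|v^\perp\|+o(s)$ as $s\to0$, the exponential attraction of $\AAA$ gives $\|(DS_t(p)v)^\perp\|\le Ce^{-\varrho t}\|v^\perp\|$. So we can fix $t_0$ such that $A=DS_{t_0}(p)$ satisfies, for all $p$,
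\[
\|Av^u\|\ge(2C_0+6)\|v^u\|,\qquad \|(Av)^\perp\|\le\tfrac12\|v^\perp\| .
\]
Choose $K\ge1$ such that the unstable and centre-stable components of $Av^\perp$ both have norm at most $K\|v^\perp\|$. Set
\[
\mathcal C_p=\{v:\ \|v^{cs}\|+2K\|v^\perp\|<\|v^u\|\}.
\]
For $v\in\mathcal C_p$, we have $\|v\|\le2\|v^u\|$ and
\[
\|(Av)^u\|\ge(2C_0+5)\|v^u\|,\qquad \|(Av)^{cs}\|+2K\|(Av)^\perp\|\le C_0\|v^u\| .
\]

\textbf{Step 2: Iteration.} These inequalities leave a uniform margin. By compactness of $\AAA$ and continuity of $DS_{t_0}$ and of the decomposition, there is $\eta_0>0$ with the following property. Suppose that $u$ and $\tilde u$ are within $2\eta_0$ of $p\in\AAA$, that $\tilde u-u\in\mathcal C_p$, and that $p'\in\AAA$ is within $\eta_0$ of $S_{t_0}p$. Then $S_{t_0}\tilde u-S_{t_0}u$ belongs to $\mathcal C_{p'}$, and its unstable component is at least twice that of $\tilde u-u$ in norm.

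Let $\eta_2$ be small compared with $\eta_0$. Choose $\eta_1\le\eta_2$ so that solutions starting within $\eta_1$ of $\AAA$ are global and stay within $\eta_2$ of $\AAA$. Let $p_0=p$ and, for $j\ge1$, let $p_j$ be a point of $\AAA$ nearest to $u_{jt_0}$. The property above applies, with base points $p_j$ and $p_{j+1}$, as long as $\|\tilde u_{jt_0}-u_{jt_0}\|<\eta_0$. Hence $\|\tilde u_t-u_t\|\ge\eta_0$ at some time $t$ satisfying the stated bound.

By compactness, there is $\eta>0$ such that two points of $\AAA$ at distance at least $\eta_0/2$ in $H^1$ are at distance at least $3\eta$ for $\|\cdot\|_0$. This $\eta$ does not depend on $\eta_2$. Taking $\eta_2$ small enough, we get $\|\tilde u_t-u_t\|_0>2\eta$.
\end{proof}

\subsection{Breakdown of the approximation: Proof of Theorem~\ref{th:horizon}}

Let $\mathcal U$ be the set of $u_0\in H^1\cap C(\overline\Omega)$ with $\min u_0>0$ and $\dist(u_0,\AAA)<\eta_1$. It is open, and it contains $\AAA$ by Theorem~\ref{th:universal}(c). Set $C=4C_1$, and let $e_N(u_0)$ be the probability in \eqref{eq:horizon}.

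Two Poisson processes can be coupled so that they differ only by the points coming from the difference of their intensities. A Markov kernel does not increase the total variation distance, so
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}(\PP^N_{u_0},\PP^N_{\tilde u_0})\le N\|\tilde u_0-u_0\|_{L^1}.
\end{equation}
Together with the continuity of the semiflow, this shows that $e_N$ is lower semicontinuous on $\mathcal U$. Hence the sets
\[
\mathcal U_n=\{u_0\in\mathcal U:\ e_N(u_0)>1-1/n\ \text{ for some }N\ge n\}
\]
are open. We prove that they are dense.

Fix $u_0\in\mathcal U$, a point $p\in\AAA$ with $\|u_0-p\|<\eta_1$, and a smooth function $v\in\mathcal C_p$. For large $N$, the functions
\[
u_0^j=u_0+jN^{-3}v,\qquad 1\le j\le N,
\]
belong to $\mathcal U$ and are within $\eta_1$ of $p$. Their pairwise differences lie in $\mathcal C_p$ and have norms between $N^{-3}\|v\|$ and $1$. By Lemma~\ref{lem:separation}, for large $N$ the events
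\[
E_j=\Big\{\sup_{t\le C\log N}\|\mu^N_t-u^j_t\|_0\le\eta\Big\},\qquad 1\le j\le N,
\]
are pairwise disjoint. One of them therefore satisfies $\PP^N_{u_0}(E_j)\le1/N$. For this $j$, \eqref{eq:TV} gives
\[
e_N(u_0^j)=1-\PP^N_{u_0^j}(E_j)\ge1-\frac{1+\|v\|_{L^1}}N .
\]
As $N\to\infty$, $u_0^j$ tends to $u_0$ in $H^1\cap C(\overline\Omega)$. So every $\mathcal U_n$ is dense in $\mathcal U$. By Baire's theorem, $\bigcap_n\mathcal U_n$ is a dense $G_\delta$ subset of $\mathcal U$, and \eqref{eq:horizon} holds on it. \qed

\begin{thebibliography}{99}
\small

\bibitem{ATEYM} M. Aida, T. Tsujikawa, M. Efendiev, A. Yagi and M. Mimura, Lower estimate of the attractor dimension for a chemotaxis growth system, \emph{J. London Math. Soc.} 74 (2006), 453--474.

\bibitem{CRT} T. Cavallazzi, A. Richard and M. Toma\v{s}evi\'c, Quantitative approximation of a Keller--Segel PDE by a branching moderately interacting particle system and suppression of blow-up, arXiv preprint, December 2025.

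\bibitem{CazRT} N. Cazacu, A. Richard and M. Toma\v{s}evi\'c, Uniform-in-time propagation of chaos for singular $L^k$ interaction kernels with rates, arXiv:2610.15852.

\bibitem{Chenais} D. Chenais, On the existence of a solution in a domain identification problem, \emph{J. Math. Anal. Appl.} 52 (1975), 189--219.

\bibitem{ChoiSeo} B. Choi and G. Seo, Generic singularity formation in two-dimensional Keller--Segel systems, arXiv:2611.14237.

\bibitem{ChowLu} S.-N. Chow and K. Lu, Invariant manifolds for flows in Banach spaces, \emph{J. Differential Equations} 74 (1988), 285--317.

\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987), 599--615.

\bibitem{DP} E. N. Dancer and P. Pol\'a\v{c}ik, Realization of vector fields and dynamics of spatially homogeneous parabolic equations, \emph{Mem. Amer. Math. Soc.} 140 (1999), no.~668.

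\bibitem{EIM} S.-I. Ei, H. Izuhara and M. Mimura, Spatio-temporal oscillations in the Keller--Segel system with logistic growth, \emph{Phys. D} 277 (2014), 1--21.

\bibitem{FLP} E. Feireisl, Ph. Lauren\c{c}ot and H. Petzeltov\'a, On convergence to equilibria for the Keller--Segel chemotaxis model, \emph{J. Differential Equations} 236 (2007), 551--569.

\bibitem{Fen71} N. Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.

\bibitem{Fen79} N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.

\bibitem{Henrot} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, 2006.

\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.

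\bibitem{Jones} C. K. R. T. Jones, Geometric singular perturbation theory, in \emph{Dynamical Systems}, Lecture Notes in Math. 1609, Springer, 1995, 44--118.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KWW} F. Kong, M. Ward and J. Wei, Existence, stability and slow dynamics of spikes in a 1D minimal Keller--Segel model with logistic growth, arXiv:2307.15896.

\bibitem{KOST} K. Kuto, K. Osaki, T. Sakurai and T. Tsujikawa, Spatial pattern formation in a chemotaxis-diffusion-growth model, \emph{Phys. D} 241 (2012), 1629--1639.

\bibitem{LWZ} J. Liu, Y. Wang and T. Zhou, Finite time blowup for Keller--Segel equation with logistic damping in three dimensions, arXiv:2504.12231.

\bibitem{OTYM} K. Osaki, T. Tsujikawa, A. Yagi and M. Mimura, Exponential attractor for a chemotaxis-growth system of equations, \emph{Nonlinear Anal.} 51 (2002), 119--144.

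\bibitem{PH} K. J. Painter and T. Hillen, Spatio-temporal chaos in a chemotaxis model, \emph{Phys. D} 240 (2011), 363--375.

\bibitem{Pinkus} A. Pinkus, Approximation theory of the MLP model in neural networks, \emph{Acta Numer.} 8 (1999), 143--195.

\bibitem{Polacik} P. Pol\'a\v{c}ik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.

\bibitem{Tao} T. Tao, On the universality of the incompressible Euler equation on compact manifolds, \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 1553--1565.

\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, \emph{Comm. Partial Differential Equations} 32 (2007), 849--877.

\bibitem{TdL} F. Torres de Lizaur, Chaos in the incompressible Euler equation on manifolds of high dimension, \emph{Invent. Math.} 228 (2022), 687--715.

\bibitem{Vak00} S. Vakulenko, Dissipative systems generating any structurally stable chaos, \emph{Adv. Differential Equations} 5 (2000), 1139--1178.

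\bibitem{Vak18} S. Vakulenko, Complex attractors and patterns in reaction-diffusion systems, \emph{J. Dynam. Differential Equations} 30 (2018), 175--207.

\bibitem{Winkler} M. Winkler, Boundedness in the higher-dimensional parabolic-parabolic chemotaxis system with logistic source, \emph{Comm. Partial Differential Equations} 35 (2010), 1516--1537.

\end{thebibliography}

\end{document}
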